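# Sweeping and Perturbing: Short Proofs for Foremost and Fastest Temporal Graph Realization

Claude

*Autonomous unpublished manuscript*

## Abstract

In temporal graph realization, a matrix $D$ prescribes the optimal cost of a temporal path between any two vertices, and a temporal graph with exactly these costs is sought. Cauvi, Morawietz and Viennot [STACS '26] solved the problem for earliest arrival times in $O(n^3\log n)$ time. We give a shorter proof, in which correctness is read off one recurrence and interval trees are replaced by one running maximum per edge. The running time drops to $O(n^3)$, also for non-strict paths and periodic temporal graphs. For fastest paths, the same authors proved W[1]-hardness for the vertex cover number plus the largest entry of $D$. We obtain this theorem directly from Clique, by lowering one entry of a matrix that is realizable by construction.

**Keywords:** temporal graph realization, foremost paths, fastest paths, parameterized complexity

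## 1 Introduction

A realization problem asks for a graph that matches given data, such as a degree sequence [6] or a table of distances [10]. Klobas, Mertzios, Molter and Spirakis [13] posed the distance question for periodic *temporal graphs*, whose edges are available only at certain times. They prescribed the durations of fastest paths. Later work allowed several labels per edge [8], or prescribed reachability relations [7], degree sequences [2] and connectivity requests [1].

The work closest to ours is by Cauvi, Morawietz and Viennot [3], who studied the following problem.

> **Foremost-path TGR**
> **Input:** An $n\times n$ distance matrix $D$.
> **Question:** Does some temporal graph have earliest arrival time $D_{uw}$ from $u$ to $w$, for all $u$ and $w$?

Their main algorithmic theorem [3, Theorem 1] solves it in $O(n^3\log n)$ time and $O(n^2)$ space, and produces a realization with at most $n^2$ labels. Their main hardness theorem [3, Theorem 10] concerns the analogous problem **Fastest-path TGR**, and its periodic form settles a question from [8, 13]. We know of no other proof of either theorem.

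**Our Results.** We reprove both theorems at full strength. The only external result used is the hardness of Clique.

1. In Section 3 we solve Foremost-path TGR in $O(n^3)$ time. The realizability criterion is the one found in [3]. There it is established through partial realizations, three lemmas and a minimal counterexample, and it is tested with interval trees. We observe that it is just the two inclusions of the usual information-spreading recurrence of gossip theory (see [11]). We test it by scanning the entries of $D$ chronologically, much as earliest-arrival algorithms scan edges [14]. One number per edge then suffices.

2. In Section 4 we prove the hardness of Fastest-path TGR. From [3] we keep the layered $st$-path, the time blocks and four auxiliary vertices. Encoding a clique by its edges is also standard [9]. The proof in [3] starts from a restricted form of Multicolored Clique, uses an edge coloring of a complete graph, and realizes an explicit matrix in five groups of entries. We start from Clique and *define* the matrix by a temporal graph, so that only one entry remains to be realized. Our vertex cover has size $O(k^4)$ for clique size $k$, whereas theirs is linear in the parameter of the restricted problem. The theorem does not depend on this.

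Section 5 lists two remaining questions.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$.

**Temporal graphs.** A temporal graph $\mathcal G$ assigns a set $\lambda(e)$ of positive integer *labels* to each pair $e$ of distinct vertices. We say that $e$ *appears* at these times. The pairs that appear at time $\tau$ form the *snapshot* $G_\tau$, and those that appear at some time are the *edges* of $\mathcal G$. The closed neighborhood of $w$ in $G_\tau$ is $N_\tau[w]$. We call $\mathcal G$ *$\Delta$-periodic* if $G_{\tau+\Delta}=G_\tau$ for all $\tau\ge1$. Labels are then counted per period.

**Temporal paths.** A *temporal walk* traverses its edges at times $\tau_1<\dots<\tau_r$ at which they appear. A *non-strict* one only needs $\tau_1\le\dots\le\tau_r$. Its *arrival time* is $\tau_r$ and its *duration* is $\tau_r-\tau_1+1$. Deleting closed subwalks yields a *temporal path* and increases neither quantity.

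**Temporal graph realization.** A *distance matrix* has a zero diagonal, and its other entries are positive integers or $\infty$. The distance matrices $\mathrm{Foremost}(\mathcal G)$ and $\mathrm{Fastest}(\mathcal G)$ hold the least arrival time and the least duration of a temporal path for each ordered pair, or $\infty$ if there is no such path. We say that $\mathcal G$ *realizes* $D$ if the relevant matrix equals $D$. In the periodic problems, $\Delta$ is part of the input. As usual, an entry takes unit space and arithmetic on entries takes unit time.

## 3 Foremost paths

### Strict foremost paths

**Theorem 1.** *Foremost-path TGR is decidable in $O(n^3)$ time and $O(n^2)$ space. On a yes-instance, the algorithm outputs a realization with at most $n(n-1)$ labels in total and at most $n$ labels on each edge.*

**Definition 1.** A *demand* is an ordered pair $(u,w)$ with $0<D_{uw}<\infty$. Its *value* is $D_{uw}$. A pair $\{v,w\}$ is *blocked* at time $\tau$ if some vertex $u$ satisfies
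$$D_{uv}<\tau<D_{uw}\quad\text{or}\quad D_{uw}<\tau<D_{uv}.$$

Being unblocked is called edge compatibility in [3]. Algorithm 1 stores, for each pair, a time $b$ until which the pair is known to be blocked.

**Algorithm 1**
```
1  for each pair {v,w}:  λ({v,w}) := ∅,  b({v,w}) := max(D[v,w], D[w,v])
2  for each distinct value τ of a demand, in increasing order:
3      (Serve) for each demand (u,w) of value τ:
4          find v with D[u,v] < D[u,w] and b({v,w}) ≤ τ; if none, return NO
5          add τ to λ({v,w})
6      (Block) for each demand (u,v) of value τ and each w ≠ v:
7          b({v,w}) := max(b({v,w}), D[u,w])
8  return λ
```

**Lemma 1.** *A temporal graph $\mathcal G$ realizes $D$ if and only if*

- **(A)** *no edge appears at a time at which it is blocked, and*
- **(B)** *for each demand $(u,w)$, some edge $\{v,w\}$ with $D_{uv}<D_{uw}$ appears at time $D_{uw}$.*

**Proof.** Let $K_\tau(w)=\{u: D_{uw}\le\tau\}$, and define $R_\tau(w)$ in the same way from $\mathrm{Foremost}(\mathcal G)$. Then $\mathcal G$ realizes $D$ exactly when $K=R$.

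A walk that arrives by time $\tau$ can use time $\tau$ only on its last edge, so $R_\tau(w)=\bigcup_{v\in N_\tau[w]}R_{\tau-1}(v)$. This recurrence determines $R$ from $R_0(w)=\{w\}=K_0(w)$. Hence $K=R$ if and only if
$$K_\tau(w)=\bigcup_{v\in N_\tau[w]}K_{\tau-1}(v)\qquad\text{for all $w$ and all }\tau\ge1.\tag{1}$$
The inclusion $\supseteq$ is (A). The inclusion $\subseteq$ is (B), because the term $v=w$ already covers all $u$ with $D_{uw}<\tau$. ∎

**Proof of Theorem 1.** When Serve runs for $\tau$, lines 1 and 7 have processed exactly the entries smaller than $\tau$, with line 1 handling the diagonal. Thus
$$b(\{v,w\})=\max\big(\{D_{uw}:D_{uv}<\tau\}\cup\{D_{uv}:D_{uw}<\tau\}\big),$$
where $u$ ranges over all vertices. So $b(\{v,w\})>\tau$ if and only if $\{v,w\}$ is blocked at time $\tau$. If line 4 fails, no temporal graph satisfies both (A) and (B). If it never fails, the output satisfies both. By Lemma 1 the algorithm is correct.

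Sorting the demands takes $O(n^2\log n)$ time. Each demand then costs $O(n)$ time in Serve and $O(n)$ time in Block. The space used is $O(n^2)$. Each demand adds at most one label, and row $u$ of $D$ can give the edge $\{v,w\}$ only the label $\max(D_{uv},D_{uw})$. ∎

### Non-strict foremost paths

Here it is enough to exchange the two steps of the algorithm.

**Theorem 2.** *Theorem 1 also holds for non-strict paths.*

**Proof.** Now call $\{v,w\}$ blocked at time $\tau$ if $D_{uv}\le\tau<D_{uw}$ or $D_{uw}\le\tau<D_{uv}$ for some $u$, and run Block before Serve. Again $b(\{v,w\})>\tau$ characterizes the blocked pairs. So the algorithm finds a temporal graph satisfying (A) and (B) if one exists, and otherwise returns NO.

A non-strict walk can cross a whole component of a snapshot. As in Lemma 1, $\mathcal G$ therefore realizes $D$ if and only if (1) holds with $N_\tau[w]$ replaced by the component of $w$ in $G_\tau$. Call this equation (1′).

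Condition (A) now says that $K_\tau$ is constant on each component of $G_\tau$. Since $K_{\tau-1}(v)\subseteq K_\tau(v)$, it gives $\supseteq$ in (1′), and (B) gives $\subseteq$.

Conversely, take a realization and complete each component of each snapshot to a clique. This preserves (1′). Condition (A) follows because the right side of (1′) depends only on the component. Condition (B) follows because the component of $w$ is now $N_\tau[w]$. ∎

### Foremost paths in a periodic temporal graph

**Theorem 3.** *Theorems 1 and 2 also hold when the realization must be $\Delta$-periodic.*

**Proof.** The arguments relating (A) and (B) to realizability apply to periodic graphs, since completing components preserves periodicity. We only have to make line 4 test whether $\{v,w\}$ is blocked at *some* positive time congruent to a given $\tau\in[\Delta]$ modulo $\Delta$.

The diagonal entries cause such a block exactly when $\tau<\max(D_{vw},D_{wv})$, which line 1 records. For a demand $(u,v)$, write $D_{uv}=\sigma_{uv}+\rho_{uv}$ with $\Delta\mid\sigma_{uv}$ and $\rho_{uv}\in[\Delta]$. The first time after $D_{uv}$ that is congruent to $\tau$ is $\sigma_{uv}+\tau$ if $\rho_{uv}<\tau$, and $\sigma_{uv}+\Delta+\tau$ otherwise. It precedes $D_{uw}$ if and only if
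$$\tau<D_{uw}-\sigma_{uv}-\Delta\qquad\text{or}\qquad\rho_{uv}<\tau<D_{uw}-\sigma_{uv}.$$
For non-strict paths, read "at or after" for "after", and $\rho_{uv}\le\tau$ for $\rho_{uv}<\tau$.

To cover the first alternative, raise $b(\{v,w\})$ to at least $D_{uw}-\sigma_{uv}-\Delta$ before the main loop, for every demand $(u,v)$ and every $w\ne v$. To cover the second, take $\rho_{uv}$ as the value of the demand $(u,v)$ and use $D_{uw}-\sigma_{uv}$ in line 7. All bounds are unchanged. ∎

## 4 Fastest paths

For durations, the *underlying graph* of $D$ consists of the pairs $\{u,v\}$ with $D_{uv}=D_{vu}=1$. It contains every edge of every realization.

**Theorem 4.** *Fastest-path TGR is NP-hard, and it is W[1]-hard for the vertex cover number of the underlying graph plus the largest entry of $D$. Both statements hold for a family of instances in which every yes-instance has a realization with one label per edge.*

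**Proof.** We reduce from the following problem, which is NP-hard [12] and W[1]-hard for the parameter $k$ [5].

> **Clique**
> **Input:** A graph $H$ and an integer $k$ with $2\le k\le|V(H)|$.
> **Question:** Does $H$ have $k$ pairwise adjacent vertices?

**Construction.** Let $\ell=k(k-1)$. Let $I_1,I_3,\dots,I_{\ell-1}$ be the two-element subsets of $[k]$, and let $I_0=I_2=\dots=I_\ell=\emptyset$. The *layer* $U_p$ has one new vertex for each map $I_p\to V(H)$ that sends distinct elements to adjacent vertices. An even layer thus has a single vertex, which carries the empty map. Write $U_0=\{s\}$ and $U_\ell=\{t\}$.

Two layer vertices *agree* if their maps coincide on their common domain. By taking unions and restrictions of maps, we see that

$$H\text{ has a $k$-clique}\iff\text{there are pairwise agreeing }u_0\in U_0,\dots,u_\ell\in U_\ell.\tag{2}$$

We assemble a temporal graph $\mathcal G_0$ from *blocks*. A block is a set of edges with local labels in $[2\ell+1]$, and the labels of the $j$th block are shifted by $(j-1)(4\ell+2)$. A temporal path that meets two blocks then has duration greater than $2\ell+1$. The blocks are as follows, in any order.

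- **The chain block** joins every vertex of $U_{p-1}$ to every vertex of $U_p$ at time $1$, for all $p\in[\ell]$.
- **The agreement blocks.** For all $0\le p<q\le\ell$ with $(p,q)\ne(0,\ell)$, create a vertex $h_{pq}$ and one block for each map $f\colon I_p\cap I_q\to V(H)$. This block joins $h_{pq}$ at time $1$ to the vertices of $U_p$ that extend $f$, and at time $2$ to the vertices of $U_q$ that extend $f$.
- **The slow block.** Let $W$ be the set of vertices created so far. Add four vertices $s',s'',t',t''$ and join them pairwise at time $\ell+1$. At time $1$, join $s'$ to $W\setminus\{t\}$ and $t'$ to $W\setminus\{s\}$. At time $2\ell+1$, join $s''$ to $W\setminus\{t\}$ and $t''$ to $W\setminus\{s\}$.

Every edge has exactly one label, and $s$ and $t$ are not adjacent. No vertex outside the layers is adjacent to both $s$ and $t$. The instance is
$$D:=\mathrm{Fastest}(\mathcal G_0),\quad\text{except that}\quad D_{st}:=\ell .$$

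**Intuition.** Only the entry $D_{st}$ remains to be realized. A path that realizes it also connects its own vertices quickly, and $D$ permits this only if they agree.

**Correctness.** We need two properties of $\mathcal G_0$.

**Claim 1.**

1. *Every vertex reaches every other vertex within the slow block.*
2. *The temporal paths of $\mathcal G_0$ with at least two edges and duration at most $\ell$ are exactly the paths $(u,h_{pq},v)$ with $u\in U_p$ and $v\in U_q$ agreeing. Each has duration $2$.*

*Proof.* Every vertex of $W$ is joined to the clique $\{s',s'',t',t''\}$ both before and after the edges of that clique appear. This gives the first statement.

A path as in the second statement stays in one block and uses two distinct labels less than $\ell$ apart. Only agreement blocks have such labels. They are stars, and their two-edge temporal paths are the listed ones. ◁

By Claim 1, all entries of $D$ are at most $2\ell+1$. The underlying graph of $D$ consists of the edges of $\mathcal G_0$. The odd layers together form an independent set, so the remaining $O(\ell^2)$ vertices form a vertex cover. Since $|I_p\cap I_q|\le1$ for $p\neq q$, there are polynomially many blocks. Each block uses at most three distinct labels, so its temporal paths can be enumerated, and $D$ computed, in polynomial time.

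It remains to show that $D$ is realizable if and only if $H$ has a $k$-clique.

$(\Rightarrow)$ In a realization, take a temporal $st$-path $P$ of duration $\ell$. Its edges are edges of $\mathcal G_0$. If $u$ precedes $v$ on $P$, then $D_{uv}\le\ell$. Unless $(u,v)=(s,t)$, Claim 1 shows that $u$ and $v$ are adjacent in $\mathcal G_0$ or are agreeing layer vertices.

A vertex of $P$ outside the layers would thus be adjacent to both $s$ and $t$, which is impossible. So $P$ uses only edges between consecutive layers, and it meets every layer. Adjacent layer vertices agree, as do $s$ and $t$, because one of the two carries the empty map. Hence the vertices of $P$ agree pairwise, and (2) yields a clique.

$(\Leftarrow)$ Take $u_0,\dots,u_\ell$ as in (2). Append one new block to $\mathcal G_0$. For each $p\in[\ell]$, move the edge $\{u_{p-1},u_p\}$ from the chain block to the new block, with local label $p$. Every edge still has one label.

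The slow block is untouched, so every fastest path still lies within one block. The chain block contained only one-edge temporal paths, so no entry of the fastest-path matrix increases.

The only new paths with at least two edges inside a block lead from $u_p$ to $u_q$, with duration $q-p\ge2$. If $(p,q)\ne(0,\ell)$, the path $(u_p,h_{pq},u_q)$ already has duration $2$, and the entry does not change. The entry for $(s,t)$ exceeded $\ell$ by Claim 1 and now equals $\ell$. The new temporal graph therefore realizes $D$. ∎

The same matrix gives the periodic and non-strict hardness results of [3]. The use of a long period follows [3, 8].

**Theorem 5.** *Both hardness results of Theorem 4 also hold (i) for periodic temporal graphs, even if only one label per edge and period is allowed, and (ii) for non-strict paths, with no limit on the number of labels.*

**Proof.** Direction $(\Rightarrow)$ only uses that edges have duration $1$ and that subpaths of $P$ have duration at most $\ell$. It therefore holds in both settings. For $(\Leftarrow)$, let $\mathcal G$ be the realization built above.

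(i) Let $N$ be the number of blocks of $\mathcal G_0$ and set $\Delta=(N+1)(4\ell+2)$. Repeating $\mathcal G$ with period $\Delta$ repeats its blocks with the same spacing, which changes no fastest duration.

(ii) For each ordered pair, copy one fastest strict path of $\mathcal G$ into a block of its own, shifted to start at local time $1$. These blocks form a new temporal graph that has a path of the prescribed duration for every pair. The labels in a block are distinct, so every non-strict path within a block is a shifted strict path of $\mathcal G$. Hence no path is faster than $D$ prescribes. ∎

## 5 Conclusion

The two proofs suggest further questions.

- Algorithm 1 spends linear time on each entry of $D$. How close to quadratic time can Foremost-path TGR be solved?
- The vertex cover in Theorem 4 grows with $k$. With one label per edge and unbounded entries, is Fastest-path TGR in XP (see [4]) for the vertex cover number?
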